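\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}

\title{\textbf{Deciding Distributional Equivalence of\\ Linear Causal Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two simple mixed graphs with the same skeleton and collider triples are known to define the same linear Gaussian model up to closure. We show that the two models are in fact equal, and we give a more general sufficient condition that also allows feedback loops. For acyclic graphs with a common causal order, one of which is globally identifiable, we prove that the condition is necessary as well. Equivalence is then decided by comparing normal forms that can be computed in cubic time. A five-node example shows that identifiability cannot be dropped. Finally, we prove that no criterion covering all simple mixed graphs can be checked in polynomial time, unless $\mathsf{NP}=\mathsf{RP}$.
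\end{abstract}

\section{Introduction}

Observational data identify a causal graph at best up to distributional equivalence. For directed acyclic graphs (DAGs) this relation is described by skeletons and v-structures \cite{VP}, or by sequences of edge reversals \cite{Chi}. Both descriptions have counterparts for maximal ancestral graphs \cite{ARS,Tian,ZS}. They rest on conditional independence, which does not suffice to describe linear models with general error correlations or feedback loops.

For simple acyclic mixed graphs, Nowzohour et al.~\cite{NMEB} showed that having the same skeleton and collider triples implies equivalence. Am\'endola et al.~\cite{ADDOW} extended this, up to closure, to simple graphs with cycles. They left open whether the closure is needed, and they asked for more widely applicable conditions. Van Ommen and Mooij \cite{OM} gave a sufficient condition for equality of the algebraic constraints. Van Ommen \cite{O} decides equivalence of simple acyclic graphs by a randomized algebraic test. For cyclic graphs without bidirected edges there are a transformational description \cite{GYKZ} and a sufficient condition in terms of imsets \cite{JS}. The non-Gaussian problem is treated in \cite{DASZ}. We know of no necessary and sufficient graphical condition for a class of Gaussian models with correlated errors that includes the Verma constraint, and of no hardness result.

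In this paper we study an operation, called absorption, that turns a set of bidirected edges into directed ones. It preserves the closure of the model of every simple mixed graph (Theorem~\ref{thm:absorb}), and it lets us remove the closure from the result of \cite{ADDOW} (Theorem~\ref{thm:exact}). Our main result is a converse. Two simple acyclic graphs with a common order, one of them globally identifiable, are equivalent if and only if absorption takes them to the same graph (Theorem~\ref{thm:main}). One would like an equally tractable criterion for all simple mixed graphs. We show that none exists unless $\mathsf{NP}=\mathsf{RP}$ (Theorem~\ref{thm:hard}). Some acyclic cases remain open and are listed in Section~\ref{sec:concl}.

\section{Background}

A mixed graph $G=(V,D,B)$ has directed edges $D$ and bidirected edges $B$. All our graphs are \emph{simple}: two nodes are joined by at most one edge. The model $\M_G$ is the set of matrices
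\[
\Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},
\]
where $\Lambda=(\lambda_{uv})$ is supported on $D$, $I-\Lambda$ is invertible, and $\Omega=(\omega_{uv})$ is positive definite with off-diagonal support in $B$. We call $G$ and $H$ \emph{equivalent}, written $G\sim H$, if $\M_G$ and $\M_H$ have the same Euclidean closure.

The parents of $v$ form the set $\pa(v)$, and its \emph{siblings}, the nodes $u\bi v$, form the set $\sib(v)$. A \emph{sink} is a node without children; it may have siblings. A \emph{collider triple} consists of two edges with arrowheads at a common node, whether or not their other endpoints are adjacent. We write $G[A]$ for an induced subgraph and $G-v$ for $G[V\setminus\{v\}]$.

A \emph{C-tree} with root $r$ is a set $S\ni r$ of at least two nodes such that, within $G[S]$, every node has both a directed and a bidirected path to $r$. An acyclic graph without C-trees is called \emph{arid} \cite{SER}. These are exactly the acyclic graphs for which $(\Lambda,\Omega)\mapsto\Sigma$ is injective \cite{DFS}. They include all ancestral graphs, and subgraphs of arid graphs are arid.

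We regard $(X_v)_{v\in V}$ as a basis of a Euclidean space with Gram matrix $\Sigma$, and write $X_A$ for the span of $\{X_a:a\in A\}$. Then $\Sigma\in\M_G$ if and only if there is a basis of \emph{errors} $\varepsilon_v\in X_v+X_{\pa(v)}$ such that $\varepsilon_u\perp\varepsilon_v$ for all distinct $u,v$ that are not siblings. With $(\eta_v)$ the basis dual to $(\varepsilon_v)$,
\begin{equation}\label{eq:basic}
\varepsilon_v=X_v-\sum_{u\in\pa(v)}\lambda_{uv}X_u=\omega_{vv}\eta_v+\sum_{u\in\sib(v)}\omega_{uv}\eta_u .
\end{equation}
The spans of $\{\varepsilon_a:a\in A\}$ and $\{\eta_a:a\in A\}$ are denoted by $E_A$ and $E_A^*$.

\section{Sufficient Conditions for Equivalence}

The graphs in this section may have directed cycles.

\begin{definition}
A set $Q\subseteq\pa(j)\cup\sib(j)$ is \emph{absorbable at $j$} if every $q\in Q$ satisfies
\[
\pa(q)\subseteq Q\cup\pa(j),\qquad \sib(q)\subseteq Q\cup\sib(j)\cup\{j\}.
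\]
To \emph{absorb} $Q$ is to replace each edge $q\bi j$ with $q\in Q$ by $q\to j$.
\end{definition}

Unions of absorbable sets are absorbable. Absorbing one node is a mark change of the kind studied for ancestral graphs in \cite{Tian,ZS}.

\begin{theorem}\label{thm:absorb}
Let $G'$ arise from a simple mixed graph $G$ by absorbing $Q$ at $j$. Then $\M_G\subseteq\M_{G'}\subseteq\overline{\M_G}$. If $|Q|=1$, then $\M_G=\M_{G'}$.
\end{theorem}

\begin{proof}
Parents and siblings of $j$ refer to $G$. Take errors for either graph and let $z\in E_Q$. By \eqref{eq:basic}, $z\in X_{Q\cup\pa(j)}$, and $z\perp\varepsilon_u$ for $u\notin Q\cup\sib(j)\cup\{j\}$. Replacing $\varepsilon_j$ by $\varepsilon_j+z$ gives another basis.

Starting from errors for $G$, choose $z$ with $\varepsilon_j+z\perp E_Q$. This gives errors for $G'$.

Starting from errors for $G'$, we obtain errors for $G$ if $\varepsilon_j+z$ has zero coefficient on $X_q$ for $q\in Q\cap\sib(j)$ and is orthogonal to $\varepsilon_q$ for $q\in Q\cap\pa(j)$. This is a square linear system for $z$. Its matrix is polynomial in $(\Lambda,\Omega)$ and equals the identity at $(0,I)$, so it is invertible for a dense set of parameters. If $Q$ consists of one sibling, the matrix is always $1$.
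\end{proof}

\begin{example}
Take the cycle $3\to4\to5\to3$ together with $1\to2$, $1\to3$ and $2\bi3$. Absorbing $\{2\}$ at $3$ preserves the model, although it destroys the collider triple $(1,2,3)$.
\end{example}

\begin{theorem}\label{thm:exact}
Simple mixed graphs $G,H$ with the same skeleton and collider triples satisfy $\M_G=\M_H$.
\end{theorem}

\begin{proof}
Call a node \emph{light} if it carries at most one arrowhead. The two graphs have the same light nodes, and the same arrowheads at all other nodes. If $q$ is light and $q\bi j$, then $\{q\}$ is absorbable at $j$, and absorbing it changes neither the model nor the collider triples. So assume that no light node has a sibling in either graph. Then $G$ and $H$ differ only by the reversal of some directed edges between light nodes. These edges form disjoint directed paths and cycles, which we reverse one at a time.

Let $v_0\to\dots\to v_s$ be one of the paths in $G$. The node $v_0$ carries no arrowhead, for otherwise it would carry two in $H$. By Theorem~\ref{thm:absorb} we may change $v_0\to v_1$ to $v_0\bi v_1$ and then to $v_0\leftarrow v_1$. Now $v_1$ carries no arrowhead, and we continue along the path.

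The nodes of one of the cycles carry no further arrowheads. If all coefficients on the cycle are nonzero, then for each of its edges $u\to v$ we use $-\varepsilon_v/\lambda_{uv}$ as the new error at $u$, as in \cite{Lac}. This gives errors for the reversed cycle. If some coefficient is zero, we delete that edge and reverse the remaining path as above. Hence $\M_G\subseteq\M_H$, and equality follows by symmetry.
\end{proof}

\section{A Necessary and Sufficient Condition}

In this section all graphs are acyclic. Two graphs on $V=\{1,\dots,p\}$ have a \emph{common order} if, after relabeling, $u\to v$ implies $u<v$ in both.

\begin{definition}
For $v=p,p-1,\dots,1$ in turn, absorb at $v$ the largest absorbable subset of $\{1,\dots,v-1\}$. The resulting graph is the \emph{reduction} $G^\circ$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be simple acyclic mixed graphs with a common order, and let $G$ be arid. Then $G\sim H$ if and only if $G^\circ=H^\circ$.
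\end{theorem}

Each step of the reduction is one graph search, so the criterion can be checked in time $O(p^3)$. The graph $H$ need not be arid. The reduction plays a role similar to that of the loyal equivalent graphs of \cite{ZS}. The proof removes directed edges one at a time, a device also used in \cite{YE} to derive constraints. The next example shows that the theorem fails if neither graph is arid.

\begin{example}\label{ex:five}
Let $G$ and $H$ both have the edges $1\bi2$, $1\bi4$, $2\to4$, $3\to4$, $2\bi5$, $1\to5$ and $3\to5$. Add $1\bi3$ and $2\to3$ to $G$, and add $1\to3$ and $2\bi3$ to $H$. Then $G^\circ=G\ne H=H^\circ$, and yet $G\sim H$.

To see this, let $X_{u|w}$ be the residual of $X_u$ on $X_w$ and put $[u,v]=\ip{X_{u|2}}{X_{v|1}}$. In $G$, the space $E_{\{3,4\}}$ is generically spanned by $X_{3|2}$ and $X_{4|2}$, and $\varepsilon_5=X_{5|1}-\lambda_{35}X_{3|1}$ must be orthogonal to it. So the model is generically given by $[3,3][4,5]=[3,5][4,3]$. Exchanging $1$ with $2$ and $4$ with $5$ preserves this equation and turns $G$ into $H$.
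\end{example}

\subsection{Useful Lemmas}

For $\Sigma$ near $I$, the equations $\varepsilon_v\perp\varepsilon_u$, $u\in\pa(v)$, determine the errors recursively as rational functions of $\Sigma$ that are regular at $I$. Near $I$, the model is therefore the closed set on which $\varepsilon_u\perp\varepsilon_v$ for all nonadjacent $u,v$, and it is parametrized by a neighborhood of $(0,I)$.

It follows that $G\sim H$ if and only if the models agree near $I$. Indeed, if they agree there, then the rational equations of each graph hold identically in the parameters of the other. Equivalent graphs have the same skeleton, which can be read off the tangent space at $I$. They also have equivalent induced subgraphs, as one sees by making the omitted variables independent of all others.

All identities and inclusions below are meant to hold identically on the model near $I$. They concern rational functions of the parameters, so a product vanishes only if one of its factors does. An object attached to two equivalent graphs is \emph{shared} if it is the same function of $\Sigma$ for both.

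Let $U\subseteq V$ be closed under taking parents. When working \emph{over $U$}, we form the dual basis $(\eta_u)_{u\in U}$ and all orthogonal complements inside $X_U$. If $U\subseteq U'$ are two such sets, then orthogonal projection onto $X_U$ maps the vector $\eta_u$ over $U'$ to $\eta_u$ over $U$ when $u\in U$, and to zero otherwise.

For $v\notin U$, let $P_v$, $B_v$ and $N_v$ be the parents, siblings and non-neighbors of $v$ in $U$. Write $X_v=y_v+\tilde X_v$ with $y_v\in X_U$ and $\tilde X_v\perp X_U$. Let $e_v$ be the projection of $X_U$ onto $E_{P_v}^\perp$ along $X_{P_v}$, and put
\[
L_v=X_{P_v}\oplus E^*_{B_v},\qquad \beta_{vw}(y,y')=\ip{e_vy}{e_wy'}.
\]
In $G[U\cup\{v\}]$ we have $\varepsilon_v=\tilde X_v+e_vy_v$, and the only constraint added to those of $G[U]$ is $y_v\in L_v$. Two nonadjacent nodes $v,w\notin U$ add the further constraint
\begin{equation}\label{eq:pair}
\ip{\tilde X_v}{\tilde X_w}+\beta_{vw}(y_v,y_w)=0 .
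\end{equation}
The matrix $\Sigma_{U,U}$, the vectors $y_v$ and the Gram matrix of the $\tilde X_v$ are coordinates for $\Sigma$. So if $G\sim H$ and $U$ is closed under taking parents in both, then $L_v$ is shared, and $\beta_{vw}$ is shared for nonadjacent $v,w$. Here and below, ``$\beta_{vw}$ is shared'' refers to its restriction to $L_v\times L_w$.

A \emph{$v$-path} is a path avoiding $v$, possibly of length zero, each step of which is
\[
u\to u' \text{ with } u\notin\pa(v),\qquad\text{or}\qquad u\bi u'\text{ with }u\notin\sib(v).
\]
A node is \emph{reached for $v$} if it is the endpoint of a $v$-path that starts at a non-neighbor of $v$. Let $R_v\subseteq U$ be the set of nodes reached in $G[U\cup\{v\}]$. Its complement $Q_v=U\setminus R_v$ is the largest set absorbable at $v$ in that graph. Put $C_v=B_v\setminus Q_v$, and let $\bar e_v$ denote the projection $e_v$ after $Q_v$ has been absorbed.

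\begin{lemma}\label{lem:reach}
\begin{enumerate}
\item[(a)] For $u\in U$, we have $X_u\in L_v$ if and only if $u\in P_v\cup Q_v$, and $\eta_u\in L_v$ if and only if $u\in B_v\cup Q_v$. In particular, the set $C_v$ is the same for equivalent graphs.
\item[(b)] $L_v=X_{P_v\cup Q_v}\oplus E^*_{C_v}$ and $(e_v-\bar e_v)L_v\subseteq E_{Q_v}$.
\item[(c)] Absorption at a sink preserves aridity.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from Theorem~\ref{thm:absorb} and the construction in its proof. By \eqref{eq:basic} and a dimension count, $E^*_{B_v\cup Q_v}=E_{Q_v}\oplus E^*_{C_v}$, and $E_{Q_v}\subseteq X_{P_v\cup Q_v}$. This gives the ``if'' statements in (a).

For the converse, take a shortest $v$-path $u_0,\dots,u_s=u$ from $N_v$. We find parameters near $(0,I)$, with unit error variances and supported on this path, such that $X_u\notin L_v$ if $u\notin P_v$, and $\eta_u\notin L_v$ if $u\notin B_v$. For $s=0$ take $(0,I)$. For $s>0$, take the parameters found for $u_{s-1}$ and give the last edge a small value $r\ne0$. By \eqref{eq:basic}, $X_u-\eta_u$ equals $rX_{u_{s-1}}$ if the last step is directed and $r\eta_{u_{s-1}}$ if it is bidirected. By continuity this vector is not in $L_v$. Since $u\in P_v\cup B_v$, one of $X_u$ and $\eta_u$ lies in $L_v$ by definition, so the other does not.

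For (c), let $S$ be a C-tree created by absorbing $Q$ at the sink $v$. Its root is $v$. It contains a remaining sibling of $v$, so $|S\setminus Q|\ge2$. A directed path that enters $Q$ does so from an original parent of $v$, and a bidirected path does so from an original sibling. Such paths can go straight to $v$ instead. Hence $S\setminus Q$ was a C-tree before the absorption.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $b\to j$ and that $U$, $U\cup\{b\}$ and $U\cup\{b,j\}$ are closed under taking parents, in both of two equivalent graphs. Over $U$ the following hold.
\begin{enumerate}
\item[(a)] $L_b\subseteq L_j$ if and only if $b$ is not reached for $j$ in $G[U\cup\{b,j\}]$. In that case $R_j\subseteq R_b$.
\item[(b)] If $L_b\not\subseteq L_j$, then $\beta_{bj}$ is shared.
\item[(c)] If $\beta_{bj}$ is shared, then the graphs remain equivalent after deleting $b\to j$.
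\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reach}(a), $L_b\subseteq L_j$ if and only if $R_j\subseteq N_b\cup(P_b\cap P_j)\cup(B_b\cap B_j)$. This says that no step of a $j$-path leads from $R_j$ to $b$. It also implies that $N_j\subseteq N_b$ and that $j$-paths from $N_j$ are $b$-paths. This proves (a).

Solving $\varepsilon_j\perp\varepsilon_b$ gives
\begin{equation}\label{eq:lambda}
\varepsilon_j=\tilde X_j+e_jy_j-\lambda_{bj}(\tilde X_b+e_jy_b),\qquad
\lambda_{bj}=\frac{\ip{\tilde X_b}{\tilde X_j}+\beta_{bj}(y_b,y_j)}{\|\tilde X_b\|^2+\beta_{bj}(y_b,y_b)} .
\end{equation}
The constraints added by $b$ and $j$ are $y_b\in L_b$ and $y_j-\lambda_{bj}y_b\in L_j$. For $y_b\in L_b\setminus L_j$ and $y_j\in L_j$, they hold exactly when the numerator in \eqref{eq:lambda} vanishes. So the model determines $\beta_{bj}$, which is (b). For (c), the submodel $\lambda_{bj}=0$ is cut out by $y_j\in L_j$ and the vanishing of the same numerator.
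\end{proof}

\subsection{Identifying the Error at a Sink}

The key step is that, once $Q_j$ has been absorbed, the error at a sink $j$ depends only on the model and not on the graph.

\begin{proposition}\label{prop:key}
Let $G\sim H$ have a common order, let $G$ be arid, and let $j$ be a sink of both. Over $V\setminus\{j\}$, the space $E^*_{C_j}$ is shared. Equivalently, $\bar e_j$ is shared on $L_j$.
\end{proposition}

The proof is by induction on the number of nodes plus edges. In the next two lemmas, $G$ and $H$ are as in the proposition, and the proposition is assumed for all smaller pairs.

\begin{lemma}\label{lem:orth}
Let $b$ be a node other than the last, and let $U$ be the set of its predecessors. For $k\in N_b\cup C_b$ and $y\in L_b$, we have $\eta_k^G\perp e_b^Hy-e_b^Gy$.
\end{lemma}

\begin{proof}
By the proposition for $G[U\cup\{b\}]$ and Lemma~\ref{lem:reach}(b), the difference lies in $E^G_{Q_b^G}+E^H_{Q_b^H}$. If $k\in C_b$, then $\eta^G_k$ lies in the shared space $E^*_{C_b}$, which is orthogonal to both summands.

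Let $k\in N_b$. Then $\eta_k^G$ is orthogonal to the first summand. Take $q\in Q_b^H$. If $q<k$, then $\varepsilon_q^H\in X_{\{1,\dots,q\}}\perp\eta_k^G$. If $q>k$, then $q$ is not adjacent to $k$, since otherwise it would be reached for $b$ in $H$. By induction on $b$, the lemma holds for $q$, and so $\ip{\eta_k^G}{\varepsilon_q^H}=\ip{\eta_k^G}{\varepsilon_q^G}=0$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $b<i<j$ be the last three nodes and $U$ the set of the others. Suppose that $i$ and $j$ are nonadjacent, have the same edges in $G$ and $H$, and are both children of $b$. Suppose also that all siblings of $i$ are reached for $i$, and all siblings of $j$ are reached for $j$. Then, over $U$, $\beta_{bi}$ or $\beta_{bj}$ is shared.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}(b) we may assume $L_b\subseteq L_i\cap L_j$. For $y\in L_b$, define
\[
A_i(y',y)=\ip{e_iy'}{e_by-e_jy}\quad(y'\in L_i),\qquad
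A_j(y',y)=\ip{e_jy'}{e_by-e_iy}\quad(y'\in L_j),
\]
and put $a_i=A_i(y,y)$ and $a_j=A_j(y,y)$. Since $\beta_{ij}$ is shared, we must show that $A_i$ or $A_j$ is shared. Suppose that neither is.

With $y=y_b$, use the shared coordinates
\[
S_i=\ip{\tilde X_b}{\tilde X_i}+\beta_{ij}(y_i,y),\quad
S_j=\ip{\tilde X_b}{\tilde X_j}+\beta_{ij}(y,y_j),\quad
T=\|\tilde X_b\|^2+\beta_{ij}(y,y).
\]
Abbreviate $A_i=A_i(y_i,y)$ and $A_j=A_j(y_j,y)$. By \eqref{eq:lambda}, $\lambda_{bi}=(S_i+A_i)/(T+a_i)$, and likewise for $j$. The constraint $\varepsilon_i\perp\varepsilon_j$ says that $\ip{\tilde X_i}{\tilde X_j}+\beta_{ij}(y_i,y_j)$ equals
\begin{equation}\label{eq:F}
\lambda_{bj}S_i+\lambda_{bi}S_j-\lambda_{bi}\lambda_{bj}T
=\frac{S_iS_j(T+a_i+a_j)+S_iA_ja_i+S_jA_ia_j-A_iA_jT}{(T+a_i)(T+a_j)} .
\end{equation}
So this rational function of $(S_i,S_j,T)$ is shared. Setting $S_i=S_j=0$ shows that $A_iA_j$ is shared. If $A_iA_j\ne0$, it also shows that $(T+a_i)(T+a_j)$ is shared, and then so are $A_ja_i$ and $A_ia_j$. We distinguish three cases.

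\smallskip
\emph{Case 1: $A_iA_j=0$.} After possibly exchanging the names of $i$ and $j$, we have $A_j^G=A_i^H=0$ and $A_i^G\neq0$. Paths in this case refer to $G$.

We first note that, for $k\in U$, the function $y\mapsto\ip{\eta_k}{e_by-e_jy}$ on $L_b$ is nonzero if and only if a $j$-path in $U\cup\{b\}$ leads from $k$ to $b$. Indeed, adjoin to $U$ a new node $o$ with the single edge $o\bi k$. By \eqref{eq:pair}, the function vanishes exactly when $L_b\subseteq L_j$ continues to hold over $U\cup\{o\}$. Now apply Lemma~\ref{lem:compare}(a).

Hence there is a $j$-path $\sigma$ from some $k\in B_i$ to $b$, and $A_i^G(\eta_k^G,\cdot)\neq0$. By the same observation with $i$ and $j$ exchanged, no $i$-path leads from $B_j$ to $b$. None leads from $N_i$ to $b$ either, because $L_b\subseteq L_i$. So $b$ is not reached for $i$. Let $\rho$ be an $i$-path from a non-neighbor of $i$ to $k$. It avoids $b$, and its nodes in $U$ lie in $N_b\cup(P_b\cap P_i)\cup(B_b\cap B_i)$.

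Suppose that $\rho$ meets $N_b$. From there on it is a $b$-path, so $k\in N_b\cup C_b$. Since $k$ is reached for $i$ in $G-b$, the proposition for that graph gives $e_i^H\eta_k^G=\eta_k^G$. By Lemma~\ref{lem:orth}, $A_i^H(\eta_k^G,\cdot)=A_i^G(\eta_k^G,\cdot)\neq0$, a contradiction.

So $\rho$ avoids $N_b$ and starts at $j$. It ends at $k\in B_b$, and each of its interior nodes is either a parent of $b$ followed by a bidirected edge, or a sibling of $b$ followed by a directed edge. Likewise, $\sigma$ avoids $N_j$, so each of its nodes other than $b$ is either a parent of $j$ followed by a bidirected edge, or a sibling of $j$ followed by a directed edge.

Go backwards along $\sigma$ and then along $\rho$. Inside the union of the two paths, every node is seen to have a directed path to $j$ and a bidirected path to $b$ or $j$. The second node of $\rho$ is a sibling of $j$ and has a bidirected path to $b$. So the union is a C-tree with root $j$, contradicting aridity.

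\smallskip
\emph{Case 2: $A_iA_j\neq0$, and in $G$ or $H$ a bidirected path in $U\cup\{b\}$ leads from $b$ to $B_i$ without meeting $B_j$, or to $B_j$ without meeting $B_i$.} By symmetry, let the path be $b\bi m\bi\dots\bi k$, with $k\in B_i$ and no node in $B_j$; here $m=k$ is allowed. In the graph containing it, choose $\Lambda=0$ on $U$, let the off-diagonal support of $\Omega$ on $U$ be the edges of the path, and take $y=\eta_m$.

As $y\in L_j$ lies in the span of the variables on the path, $e_jy=0$ for both graphs. Thus $a_j^G=a_j^H=0$ at this point. In the chosen graph, $e_i$ is now an orthogonal projection, so $a_i=\|e_iy\|^2$. This is nonzero, because $\eta_k\perp X_{P_i}$ and $\ip{y}{\eta_k}=(\Omega^{-1})_{mk}\ne0$.

Since $(T+a_i)(T+a_j)$ is shared, the function $a_i$ of the chosen graph is identically equal to $a_i$ or to $a_j$ of the other graph. The second alternative has just been excluded. So $a_i$ is shared and nonzero. As $A_ja_i$ is shared, so is $A_j$, a contradiction.

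\smallskip
\emph{Case 3: $A_iA_j\ne0$, and there is no such path.} Put $C=B_i\cap B_j$ and $\mathcal E=E_C^*$. The nodes of $C$ are reached in $G-b$ for both $i$ and $j$. By the proposition for $G-b$, the space $\mathcal E$ is the intersection of two shared spaces, and so it is shared.

In either graph, let $Z$ be the set of nodes in $U\setminus(B_i\cup B_j)$ that are joined to $b$ by a bidirected path through this set. All siblings in $U$ of $b$ and of the nodes of $Z$ lie in $Z\cup C$. By \eqref{eq:basic},
\[
e_by\in E^*_{Z\cup C}=E_Z\oplus\mathcal E,\qquad E_Z\perp E^*_{B_i\cup B_j}.
\]
Let $w(y)$, $f_i(y)$ and $f_j(y)$ be the orthogonal projections of $e_by$, $e_iy$ and $e_jy$ onto $\mathcal E$. The maps $f_i$ and $f_j$ are determined by $\beta_{ij}$, so they are shared. Moreover, $A_i(y',y)=\beta_{ij}(y',w(y)-y)$. As $A_i$ is not shared, the linear map $x=w^H-w^G$ is nonzero.

For $y'\in\mathcal E$ we have $A_i(y',y)=\ip{y'}{w-f_j}$ and $A_j(y',y)=\ip{y'}{w-f_i}$. Put $f=f_i+f_j$. Since $A_iA_j$ is shared, $\ip{y'}{x}\ip{y'}{w^G+w^H-f}=0$. Also, $a_i+a_j=\ip{f}{w}-2\beta_{ij}(y,y)$ is shared. Therefore
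\begin{equation}\label{eq:wf}
w^G(y)+w^H(y)=f(y),\qquad \ip{f(y)}{x(y)}=0\qquad\text{for all } y\in L_b .
\end{equation}
Let $k\in C$. There are three possibilities for its relation to $b$ in $G$.
\begin{itemize}
\item If $k\to b$, take $\Sigma=I$ and $y=X_k$. Then $w^G=0$, $w^H\in\{0,X_k\}$ and $f=2X_k$, contradicting \eqref{eq:wf}. So this does not occur.
\item If $k\bi b$, then $y'=\eta_k^G\in L_b$ satisfies $w^G(y')=y'$ and $f(y')=2y'$. The first identity in \eqref{eq:wf} gives $x(y')=0$. Polarizing the second then gives $\ip{\eta_k^G}{x(y)}=0$.
\item If $k\in N_b$, then $\ip{\eta_k^G}{x(y)}=0$ by Lemma~\ref{lem:orth}.
\end{itemize}
Thus $x(y)\in\mathcal E$ is orthogonal to a basis of $\mathcal E$. So $x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Move $j$ to the end of the order and absorb $Q_j$ in both graphs. Now $j$ has the same edges in both, all its siblings are reached, and the claim is that $\varepsilon_j$ is shared. For this it suffices that $E^*_{B_j}$ be shared over some initial segment containing $\pa(j)$.

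If the node preceding $j$ is not adjacent to $j$, call it $i$ and absorb $Q_i$, formed over $V\setminus\{i\}$, in both graphs. This changes neither $\varepsilon_j$ nor, by Lemma~\ref{lem:reach}(a), the set $C_j$. Otherwise there is no node $i$, and references to it are to be ignored. By Lemma~\ref{lem:reach}(c), $G$ is still arid. Let $b$ be the last node other than $i$ and $j$, and let $U$ be the set of its predecessors. If there is no such $b$, then $\varepsilon_j=X_j$ and we are done.

Each sibling $k\in U$ of $j$ is the endpoint of a $j$-path $\rho_k$ whose first node is its only non-neighbor of $j$. We use the following observation.
\begin{quote}
$(*)$ Suppose that each such $k$ is reached for $j$ in some smaller pair of equivalent subgraphs that contain $G[U\cup\{j\}]$ and $H[U\cup\{j\}]$. Then $E^*_{B_j}$ is shared over $U$.
\end{quote}
To prove $(*)$, apply the induction hypothesis to these pairs, project the resulting spaces onto $X_U$, and take their sum.

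Suppose first that $b$ is not a parent of $j$. If $b\bi j$, then the only possible step from $b$ leads to $i$, so $\rho_k$ avoids $b$. If $b$ is not adjacent to $j$, then $\rho_k$ avoids $b$ or $i$. So $(*)$ applies with $G-b$ and $G-i$. Since $\pa(j)\subseteq U$, we are done.

Now let $b\to j$. We show that we may assume $\beta_{bj}$ to be shared over $U$.

If $b\to i$, then Lemma~\ref{lem:two} shows that $\beta_{bj}$ or $\beta_{bi}$ is shared. In the latter case, delete $b\to i$ using Lemma~\ref{lem:compare}(c). No $j$-path uses this edge, and $\varepsilon_j$ does not depend on $X_i$. So the induction hypothesis finishes the proof.

If $j$ is the only child of $b$, we work over $U\cup\{i\}$ and make $X_i$ independent of the other variables at the end. By Lemma~\ref{lem:compare}(b) we may assume $L_b\subseteq L_j$. By Lemma~\ref{lem:compare}(a), $b$ is not reached for $j$, and so $B_j\subseteq R_j\subseteq R_b$ in both graphs. The induction hypothesis for $G-b$ and $G-j$ shows that $e_j=\bar e_j$ and $\bar e_b$ are shared. Since $(e_b-\bar e_b)L_b\subseteq E_{Q_b}\perp E^*_{B_j}$, the form $\beta_{bj}(y,y')=\ip{\bar e_by}{e_jy'}$ is shared.

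So let $\beta_{bj}$ be shared over $U$. By Lemma~\ref{lem:compare}(c), the graphs $G-i$ and $H-i$ remain equivalent after deleting $b\to j$. If $\rho_k$ contains $b$, then its part from $b$ onwards shows that $k$ is reached in this smaller pair. Otherwise $k$ is reached in $G-b$. By $(*)$, $E^*_{B_j}$ is shared over $U$. Over $U\cup\{b\}$, the space $E^*_{B_j}$ consists of the vectors
\[
y-\beta_{bj}(y_b,y)\,\tilde X_b/\|\tilde X_b\|^2,\qquad y\in E^*_{B_j}\text{ over }U.
\]
Hence it is shared as well, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G^\circ=H^\circ$, then $G\sim H$ by Theorem~\ref{thm:absorb}.

Conversely, let $G\sim H$ and run the two reductions side by side. Let $G_v$ be the current graph just before $v$ is treated, with all directed edges into $v+1,\dots,p$ deleted, and define $H_v$ likewise. We show by downward induction that $G_v\sim H_v$, that $G_v$ is arid, and that the current graphs agree on all edges whose larger endpoint exceeds $v$. This is clear for $v=p$.

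Consider the subgraphs of $G_v$ and $H_v$ obtained by omitting the siblings of $v$ that are larger than $v$. In them, $v$ is a sink that is adjacent to no larger node. So $Q_v$ is exactly the set that the reduction absorbs at $v$. After this absorption, $v$ has the same parents and siblings in both graphs by Lemma~\ref{lem:reach}(a), and $\varepsilon_v$ is shared by Proposition~\ref{prop:key}. Thus the coefficients $\lambda_{uv}$ are shared. Setting them to zero gives $G_{v-1}\sim H_{v-1}$, and $G_{v-1}$ is arid by Lemma~\ref{lem:reach}(c). At the end, $G^\circ=H^\circ$.
\end{proof}

\section{Hardness in the Cyclic Case}

With directed cycles, a model can be constrained by inequalities, as happens for the directed triangle \cite{DFKP}. We show that this makes equivalence hard to decide.

\begin{theorem}\label{thm:hard}
Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm decides whether two simple mixed graphs are equivalent. This remains true when one graph is a complete DAG and the other has a complete skeleton.
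\end{theorem}

Both models in the theorem are full-dimensional by \cite{ADDOW}, so they cannot be told apart by algebraic constraints.

\subsection{Bilinear Systems}

Let $\Gamma$ be a simple directed graph on a node set $W$. Put $F_v=\{v\}\cup\pa(v)$ and $d_v=|\pa(v)|$. Given matrices $M_{uv}\in\mathbb R^{F_u\times F_v}$, consider the system
\begin{equation}\label{eq:bil}
x_u^TM_{uv}x_v=0\quad\text{for all }u\to v\text{ in }\Gamma,\qquad x_v\in\mathbb R^{F_v}\setminus\{0\}.
\end{equation}
Call $\Gamma$ \emph{solvable} if \eqref{eq:bil} has a solution for every $M$. By compactness, the set of $M$ that admit a solution is closed.

Similar systems occur in subspace choosability, for which hardness was proved in \cite{CH}. Ours have as many equations as unknowns, and we need a different reduction. Let $N(\Gamma)$ be the number of orientations of the skeleton of $\Gamma$ with in-degrees $(d_v)$. This is the unsigned form of the count used by Alon and Tarsi \cite{AT}.

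Define a simple mixed graph $G(\Gamma)$ as follows. For each $v\in W$ and $a\in F_v$, add to $\Gamma$ a node $(v,a)$ and an edge $(v,a)\to v$. Then join all pairs that are still nonadjacent by bidirected edges.

\begin{lemma}\label{lem:bil}
The graph $G(\Gamma)$ is equivalent to a complete DAG if and only if $\Gamma$ is solvable. If $N(\Gamma)$ is odd, then $\Gamma$ is solvable.
\end{lemma}

\begin{proof}
Regard $x$ as a point of the complex variety $P=\prod_v\mathbb P^{d_v}$, whose dimension is the number of edges of $\Gamma$. For fixed $x$, each equation is one nontrivial linear condition on its own matrix $M_{uv}$. So the complex solution pairs $(M,x)$ form a vector bundle over $P$, with total dimension equal to that of the space of all $M$. For generic $M$ there are thus finitely many solutions, and none lies on a prescribed hypersurface of $P$.

By the theorems of Bertini and B\'ezout, the number of solutions for generic $M$ is the coefficient of $\prod_vh_v^{d_v}$ in $\prod_{u\to v}(h_u+h_v)$, which is $N(\Gamma)$. If this number is odd and $M$ is real and generic, then one solution is real. By closedness, $\Gamma$ is solvable.

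Now let $\Sigma$ be positive definite, and let $Z_{v,a}$ be the residual of $X_a$ on the variables $X_{(v,a')}$, $a'\in F_v$. The added nodes have errors $X_{(v,a)}$. The error at $v$ is orthogonal to those of its added parents exactly when it has the form $\sum_ax_{v,a}Z_{v,a}$. So $\Sigma\in\M_{G(\Gamma)}$ if and only if \eqref{eq:bil}, with
\[
M_{uv}(\Sigma)=\bigl(\ip{Z_{u,a}}{Z_{v,a'}}\bigr)_{a\in F_u,\,a'\in F_v},
\]
has a solution with $\det(x_{v,a})\prod_vx_{v,v}\ne0$. Here $x_{v,a}=0$ for $a\notin F_v$.

The rational map $\Sigma\mapsto M(\Sigma)$ is surjective. Indeed, given $M$, choose linearly independent vectors $Z_{v,a}$ with these inner products, which is possible if their norms are large. For $a\in W$, choose $z_a$ in their span with $\ip{z_a}{Z_{v,a'}}=\ip{Z_{v,a}}{Z_{v,a'}}$ whenever $a,a'\in F_v$. Let $(n_a)_{a\in W}$ be orthonormal and orthogonal to all $Z_{v,a}$. Put
\[
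X_a=z_a+n_a,\qquad X_{(v,a)}=X_a-Z_{v,a}.
\]
These vectors are linearly independent, and $X_{(v,a)}\perp Z_{v,a'}$. So the $Z_{v,a}$ are the required residuals.

If $\Gamma$ is solvable, then for generic $\Sigma$ the system has a real solution, and it lies off the hypersurface $\det(x_{v,a})\prod_vx_{v,v}=0$. So $\M_{G(\Gamma)}$ is dense in the positive definite cone. If $\Gamma$ is not solvable, then a nonempty open set of matrices $\Sigma$ is missed.
\end{proof}

\begin{example}
Let $\Gamma$ have the edges $1\to2$, $2\to3\to1$ and $2\to4\to1$. Then $N(\Gamma)=3$. So $G(\Gamma)$ is equivalent to a DAG, although it has directed cycles.
\end{example}

\subsection{Encoding Exact Covers}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Valiant and Vazirani \cite{VV}, $\mathsf{NP}=\mathsf{RP}$ if some polynomial-time algorithm accepts all 3-CNF formulas with exactly one satisfying assignment and rejects all unsatisfiable ones. In view of Lemma~\ref{lem:bil}, it suffices to construct from a formula, in polynomial time, a graph $\Gamma$ with two properties:
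\begin{enumerate}
\item[(i)] $N(\Gamma)$ has the same parity as the number of satisfying assignments;
\item[(ii)] if the formula is unsatisfiable, then $\Gamma$ is not solvable.
\end{enumerate}

We first pass to exact covers in the standard way. Let $Y$ consist of the variables $\xi$, the clauses $c$, and the pairs $(c,\xi)$ with $\xi$ occurring in $c$. For each variable take the sets $\{\xi\}$ and $\{\xi\}\cup\{(c,\xi):\xi\text{ occurs in }c\}$. For each clause $c$ and each assignment of its variables that satisfies it, take $\{c\}\cup\{(c,\xi):\xi\text{ is assigned false}\}$. The partitions of $Y$ into sets of this family correspond bijectively to the satisfying assignments.

Order each set $S$ of the family cyclically, with successor map $y\mapsto y^+$. Let $m$ be the number of incidences $(S,y)$ with $y\in S$. We build an undirected graph with edge weights and node demands.
\begin{itemize}
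\item Each $y\in Y$ is a node of demand $1$, and there is one node $g$ of demand $m-|Y|$.
\item Each incidence gives two nodes $a_{S,y}$ and $b_{S,y}$ of demand $2$, joined by an edge of weight $2$.
\item Each incidence gives edges of weight $1$ from $a_{S,y}$ to $g$, from $b_{S,y}$ to $y$, and from $b_{S,y}$ to $a_{S,y^+}$. We call the last one a \emph{ring edge}.
\end{itemize}
The total weight and the total demand both equal $5m$. Call an orientation \emph{exact} if the weight entering each node equals its demand.

In an exact orientation, each node $a_{S,y}$ or $b_{S,y}$ receives either its heavy edge or both of its light edges. If $b_{S,y}$ receives the heavy edge, then its light edges point to $y$ and to $a_{S,y^+}$. This forces $b_{S,y^+}$ to receive its heavy edge too. So for each $S$ there are exactly two consistent states: it sends one unit to each of its elements, or to none. The demand of $g$ is met as soon as all other demands are. Hence exact orientations correspond bijectively to exact covers.

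To obtain the skeleton of $\Gamma$, replace each heavy edge by two paths of length two through new nodes. To orient it, mark one incidence for each $y\in Y$, and direct all ring edges towards the $b$-nodes. For a marked incidence, direct $b_{S,y}\to y$ and $g\to a_{S,y}$, and direct the two paths in opposite ways. For an unmarked incidence, direct $y\to b_{S,y}$ and $a_{S,y}\to g$, and direct both paths towards $a_{S,y}$. The result is a simple directed graph. Its new nodes have in-degree $1$, and every other node has in-degree equal to its demand.

In any orientation counted by $N(\Gamma)$, each path of length two is directed from one end to the other. Those orientations in which two parallel paths point in opposite directions are paired off by reversing the first such pair of paths. The remaining ones correspond to the exact orientations. This proves (i).

For (ii), assign to each original node $v$ one linear form on $\mathbb R^{F_v}$ for each light edge at $v$, and two for each heavy edge. Choose them in general position, so that at most $d_v$ of them vanish at any $x_v\ne0$. For a light edge $uv$ with forms $\ell,\ell'$, let the equation be $\ell(x_u)\ell'(x_v)=0$. For a heavy edge $uv$, its forms give linear maps $\ell,\ell'$ to $\mathbb R^2$. Let $s,t\in\mathbb R^2\setminus\{0\}$ be the unknowns at its two new nodes, let $J$ be a rotation by a right angle, and take the equations
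\[
s^T\ell(x_u)=s^T\ell'(x_v)=0,\qquad t^T\ell(x_u)=t^TJ\ell'(x_v)=0 .
\]
If $\ell(x_u)$ and $\ell'(x_v)$ were both nonzero, then $\ell(x_u)$ would be parallel to both $\ell'(x_v)$ and $J\ell'(x_v)$. This is impossible over $\mathbb R$.

So in a real solution, every edge has an endpoint at which all its forms vanish. Direct the edge to such an endpoint. Each node $v$ then receives weight at most $d_v$. Since the totals agree, the orientation is exact, and the formula is satisfiable. This proves (ii).
\end{proof}

\section{Conclusion}\label{sec:concl}

Absorption gives a sufficient condition for equivalence of simple mixed graphs, with or without feedback loops. When the causal order is known, it describes the whole equivalence class of a globally identifiable graph among the simple graphs with that order. For arbitrary simple mixed graphs, no complete criterion can be checked in polynomial time unless $\mathsf{NP}=\mathsf{RP}$.

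Two acyclic problems are not settled here. We do not know whether equivalent arid graphs without a common order are always linked by absorptions and their inverses. For acyclic graphs that are not arid, Example~\ref{ex:five} shows that the reduction is not a complete invariant, and a deterministic counterpart of the randomized test in \cite{O} remains to be found.

\end{document}
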